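# Coherence for graphs of elementary amenable groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hughes, Kielak, Kropholler and Leary classified the finitely generated coherent elementary amenable groups. They showed that, for elementary amenable groups, coherence, homological coherence and coherence of the integral group ring are equivalent. We extend both the classification and the equivalence to all finitely generated groups acting on trees with elementary amenable stabilisers. Such a group is coherent exactly when it is a finite graph of finitely generated coherent elementary amenable groups with virtually polycyclic edge groups. We also show that coherence of an elementary amenable group is detected by its two-generator subgroups. Finally, we prove the conjecture of those authors on amenable groups for left-orderable groups of finite rational cohomological dimension.

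## 1. Introduction

A group is *coherent* if its finitely generated subgroups are finitely presented, and *homologically coherent* if they are of type $\mathrm{FP}_2(\mathbb Z)$. A ring is *coherent* if its finitely generated left ideals are finitely presented. We call a group *almost finitely presented* if it is of type $\mathrm{FP}_2(k)$ for some non-zero commutative ring $k$, which may depend on the group.

Write $x^g=g^{-1}xg$. We call a group $A$ *expanding* if $A=\langle P,s\rangle$, where $P$ is virtually polycyclic and $P^s$ is a proper subgroup of $P$. Equivalently, $A$ is a properly ascending HNN extension of a virtually polycyclic group.

### Known results

The following theorem extends work of Groves [Gr] and Bieri–Strebel [BS2] on soluble groups.

**Theorem** (Hughes–Kielak–Kropholler–Leary [HKKL, Theorem 1.2]). *For a finitely generated elementary amenable group $G$, the following are equivalent: $G$ is coherent; $G$ is homologically coherent; $\mathbb ZG$ is coherent; $G$ is virtually polycyclic or expanding.*

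Graphs of groups with virtually polycyclic edge groups preserve coherence of groups (Karrass–Solitar [KS]) and of group rings (Lam [La], Åberg [Å]). Jaikin-Zapirain and Linton [JL, Theorem 1.3] proved that a homologically coherent group acting on a tree with coherent vertex stabilisers is coherent. Fisher, Linton and Sánchez-Peralta [FLS] proved that coherence of $G$ and of $\mathbb QG$ are equivalent for finitely generated virtually RFRS groups with $\operatorname{cd}_{\mathbb Q}G\le2$. They record the general equivalence as an open problem.

### New results

**Theorem A.** *Let $G$ be a finitely generated group acting on a tree with elementary amenable vertex stabilisers. The following are equivalent.*

1. *$G$ is coherent.*
2. *$G$ is homologically coherent.*
3. *$\mathbb ZG$ is coherent.*
4. *$kG$ is coherent for some non-zero commutative ring $k$.*
5. *$RG$ is coherent for every left Noetherian ring $R$.*
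6. *$G$ and its three-generator subgroups are almost finitely presented.*
7. *$G$ is the fundamental group of a finite graph of groups in which every edge group is virtually polycyclic and every vertex group is virtually polycyclic or expanding.*

No finiteness condition is imposed on the stabilisers. The equivalence of (1) and (2) already follows from [HKKL] and [JL], and the sufficiency of (7) comes from the classical combination arguments. The main new assertion is that (7) is *necessary*, even under the weak hypothesis (6). This is what yields coherence of the group rings.

When the tree is a point, (6) can be weakened further.

**Theorem B.** *A finitely generated elementary amenable group is virtually polycyclic or expanding if and only if its two-generator subgroups are almost finitely presented.*

Thus every incoherent elementary amenable group has a two-generator subgroup that is not of type $\mathrm{FP}_2$ over any non-zero commutative ring. Theorems A and B together contain the theorem of [HKKL]. Our proofs use neither that theorem nor the soluble classification in [Gr, BS2].

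The method also gives information about groups with arbitrary vertex stabilisers. An action on a tree is *irreducible* if there are two hyperbolic elements whose axes have no common end.

**Theorem C.**

(a) *Suppose that $G$ satisfies (6) and acts irreducibly on a tree with elementary amenable edge stabilisers. Then every elementary amenable normal subgroup of $G$ is virtually polycyclic.*

(b) *In any homologically coherent group containing a non-abelian free subgroup, every elementary amenable normal subgroup is locally virtually polycyclic.*

Let $\mathcal H$ be the smallest class that contains all groups acting on trees with elementary amenable vertex stabilisers and is closed under:

- directed unions;
- passage to finite-index overgroups;
- extensions with elementary amenable kernel;
- graphs of groups with locally virtually polycyclic edge groups.

For instance, $\mathcal H$ contains every group that maps onto a surface group with elementary amenable kernel.

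**Theorem D.** *Conditions (1)–(5) are equivalent for every group in $\mathcal H$.*

Conjecture 1.4 of [HKKL] says that, for a finitely generated amenable group $G$, the ring $\mathbb ZG$ is coherent and non-Noetherian exactly when $G$ is expanding. Baer's conjecture says that $\mathbb ZG$ is Noetherian only when $G$ is virtually polycyclic. We do not settle these in general, but we prove the following case, in which elementary amenability is not assumed. Here $\mathbf H\mathfrak F$ is Kropholler's class of hierarchically decomposable groups; see [KM].

**Theorem E.** *Let $G$ be a finitely generated group without non-abelian free subgroups, in which every infinite finitely generated subgroup virtually maps onto $\mathbb Z$. Suppose that $\operatorname{cd}_{\mathbb Q}G<\infty$ or $G\in\mathbf H\mathfrak F$. Then $\mathbb ZG$ is coherent if and only if $G$ is virtually polycyclic or expanding.*

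*In particular, both conjectures hold for virtually left-orderable groups that have finite rational cohomological dimension or lie in $\mathbf H\mathfrak F$.*

## 2. Actions on trees

Trees are simplicial and actions have no inversions. An $n$-generator group is one generated by at most $n$ elements. Rank means Prüfer rank, except for free groups. We write $\operatorname{Comm}_G(U)$ for the commensurator of $U$ in $G$.

We use two known splitting theorems.

**Fact 2.1** (Bieri–Strebel [BS1, Theorem A]). *Let $H=N\rtimes\langle t\rangle$ be almost finitely presented, with $t$ of infinite order. Then $H$ is an HNN extension with stable letter $t$ and finitely generated base $B\le N$.*

If $H$ has no non-abelian free subgroup, one of the associated subgroups must equal $B$. Then, for some $\varepsilon=\pm1$, we have $B^{t^\varepsilon}\le B$ and $N=\bigcup_{n\ge0}B^{t^{-\varepsilon n}}$.

**Fact 2.2** ([JL, Section 4]). *If an almost finitely presented group $H$ acts on a tree $T$, then it acts cocompactly on a tree $S$ with finitely generated vertex and edge stabilisers, such that every vertex stabiliser of $S$ fixes a vertex of $T$.*

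We may and do assume that every edge stabiliser of $S$ also fixes an edge of $T$. To arrange this, choose an equivariant map from the vertices of $S$ to those of $T$, and collapse the edges whose endpoints have the same image. The new vertex stabilisers are fundamental groups of finite graphs of finitely generated groups, so they are still finitely generated.

We recall the standard classification of actions on trees; see [PV]. An irreducible action preserves no vertex, end or pair of ends. In such an action, every hyperbolic element has a positive power that belongs to a basis of a free subgroup of rank two. An action that is not irreducible is called *reducible*. A group acting reducibly does one of the following:

- it fixes a vertex;
- it has no hyperbolic element and fixes exactly one end;
- it has a hyperbolic element and preserves an end or a pair of ends.

**Lemma 2.3.** *Let $H$ act on a tree.*

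(a) *If the action is reducible and the edge stabilisers are elementary amenable, then $H$ fixes a vertex or is elementary amenable.*

(b) *If the action is irreducible and $N\trianglelefteq H$ acts reducibly, then $N$ fixes pointwise the axis of every hyperbolic element of $H$.*

(c) *If the action is irreducible and $\delta\colon H\to\mathbb R$ is a non-zero homomorphism, then $H$ has a free subgroup $\langle f,f'\rangle$ of rank two with $\delta(f)\ne0$.*

*Proof.* (a) If no vertex is fixed, a subgroup of index at most two fixes an end. Signed translation length towards that end is a homomorphism to $\mathbb Z$. Its kernel is an ascending union of pointwise stabilisers of rays, so it is elementary amenable.

(b) Suppose that $N$ fixes no vertex. If $N$ has no hyperbolic element, its unique fixed end is $H$-invariant. Otherwise, the ends whose $N$-orbits have size at most two form an $H$-invariant set with one or two elements. Both cases contradict irreducibility. So the fixed set of $N$ is a non-empty $H$-invariant subtree, and such a subtree contains every axis.

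(c) It suffices to find a hyperbolic element outside $\ker\delta$. Suppose there is none, and choose $t$ with $\delta(t)\ne0$. All conjugates of $t$, and all products of two such conjugates, are then elliptic. By Serre's lemma [Se, I.6.5], any finitely many conjugates of $t$ have a common fixed vertex. So the normal closure of $t$ acts reducibly. By (b), $t$ fixes the axis of a hyperbolic element $g$. Then $tg$ is hyperbolic and $\delta(tg)=\delta(t)\ne0$, a contradiction. ∎

**Lemma 2.4.** *Let $H$ be almost finitely presented, and let $B\trianglelefteq H$ be elementary amenable with $H/B$ non-abelian free. Then $B$ is finitely generated.*

*Proof.* Apply Fact 2.2 to the Cayley tree of $H/B$. All stabilisers in the resulting tree $S$ are finitely generated subgroups of $B$. As $H$ is not elementary amenable, it acts irreducibly on $S$ by Lemma 2.3(a). By Lemma 2.3(b), $B$ fixes a vertex of $S$. Hence $B$ equals the stabiliser of that vertex. ∎

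Call $G$ *strongly coherent* if it satisfies conditions (1) and (5). Virtually polycyclic groups are strongly coherent, since their group rings over left Noetherian rings are left Noetherian by Hall's version of the Hilbert basis theorem.

The next lemma is the classical combination theorem [KS, La, Å]. We include the proof, which follows Åberg's method for rings, to cover general coefficients.

**Lemma 2.5.** *A group $G$ acting on a tree with strongly coherent vertex stabilisers and virtually polycyclic edge stabilisers is strongly coherent. In particular, expanding groups are strongly coherent.*

*Proof.* A finitely generated subgroup of $G$ is the fundamental group of a finite graph of groups with virtually polycyclic edge groups. Its vertex groups are therefore finitely generated, and so finitely presented. Hence the subgroup is finitely presented.

Let $R$ be left Noetherian and $\Lambda=RG$. Chase's theorem [Ch] says that a ring is coherent if and only if products of flat right modules are flat, and that it suffices to test products of copies of the ring. Let $\Pi=\Lambda^I$ be such a product, and let $M$ be a left $\Lambda$-module. The tree gives an exact sequence $0\to M_1\to M_0\to M\to0$, where
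$$M_1=\bigoplus_e\Lambda\otimes_{RG_e}M,\qquad M_0=\bigoplus_v\Lambda\otimes_{RG_v}M,$$
and the sums run over orbit representatives. Since $\Pi$ is flat over each $RG_v$,
$$\operatorname{Tor}_1^\Lambda(\Pi,M)=\ker(\Pi\otimes_\Lambda M_1\to\Pi\otimes_\Lambda M_0).$$

Each $RG_e$ is left Noetherian, so $M_1$ is a directed union of finitely presented submodules. For finitely presented $X$, the natural map $\Pi\otimes_\Lambda X\to X^I$ is bijective. Hence $\Pi\otimes_\Lambda M_1\to M_1^I\to M_0^I$ is injective. This map factors through $\Pi\otimes_\Lambda M_0$, so the Tor group vanishes. ∎

## 3. Proof of Theorem B

Every group $A$ has a largest normal locally virtually polycyclic subgroup $L(A)$ [HKKL, Corollary 2.2]. If $A=\langle P,s\rangle$ is expanding, then
$$L(A)=\bigcup_{n\ge0}P^{s^{-n}},\qquad A=L(A)\rtimes\langle s\rangle .$$
Indeed, the union is normal with infinite cyclic quotient. Any larger subgroup has finite index in $A$, so it is finitely generated and not virtually polycyclic.

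If $C\le A$ are both expanding, then
$$L(C)=C\cap L(A),\tag{3.1}$$
because the right side is contained in the left, and both have infinite cyclic quotient in $C$.

Say that a group has *property $(*)$* if it has no non-abelian free subgroup and its two-generator subgroups are almost finitely presented. Say that $g$ *compresses* a subgroup $N$ that it normalises if every finite subset of $N$ lies in a finitely generated subgroup $B\le N$ with $B^g\le B$.

**Lemma 3.1.** *If $N\rtimes\langle g\rangle$ has property $(*)$ and $g$ has infinite order, then $g$ or $g^{-1}$ compresses $N$.*

*Proof.* For $\varepsilon=\pm1$, the finitely generated subgroups $B\le N$ with $B^{g^\varepsilon}\le B$ form a directed family. Their union $N_\varepsilon$ is therefore a subgroup. For $x\in N$, Fact 2.1 applied to $\langle x,g\rangle$ shows that $x\in N_1\cup N_{-1}$. No group is the union of two proper subgroups, so $N=N_1$ or $N=N_{-1}$. ∎

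Let $M\trianglelefteq G$ be locally virtually polycyclic, and suppose that the Hirsch lengths of its finitely generated subgroups are bounded. Call a finitely generated subgroup of $M$ *full* if its Hirsch length is maximal. Any two full subgroups have finite index in their join. For a full subgroup $P$, put
$$\Delta_M(g)=\frac{[P:P\cap P^g]}{[P^g:P\cap P^g]}.$$
By multiplicativity of indices, this is independent of $P$ and defines a homomorphism $\Delta_M\colon G\to\mathbb Q_{>0}$. It is trivial on $M$, since every element of $M$ lies in a full subgroup.

**Lemma 3.2.** *With $M$ as above, suppose that $G$ is finitely generated, that $G$ has property $(*)$, and that $G/M$ is virtually polycyclic. Then $G$ is virtually polycyclic or expanding.*

*Proof.* Write $\Delta=\Delta_M$. If $\Delta(g)\ne1$, then $g$ has infinite order modulo $M$. By Lemma 3.1, $g$ or $g^{-1}$ conjugates some full subgroup into itself. Thus every element of $\Delta(G)$ is an integer or the reciprocal of an integer. So $\Delta(G)$ is discrete in $\mathbb R_{>0}$, and hence cyclic.

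We claim that $D=\ker\Delta$ is locally virtually polycyclic. Choose a series
$$M=M_0\trianglelefteq M_1\trianglelefteq\dots\trianglelefteq M_r=D$$
with finite or infinite cyclic factors, and suppose that $M_i$ is locally virtually polycyclic. If $M_{i+1}/M_i$ is finite, then $M_{i+1}$ is also locally virtually polycyclic.

Otherwise $M_{i+1}=M_i\rtimes\langle g\rangle$, where we may assume that $g$ compresses $M_i$. Every finite subset of $M_i$ then lies in a virtually polycyclic subgroup $B\le M_i$ such that
$$B^g\le B,\qquad BM=M_i,\qquad B\cap M\text{ is full}.$$
Here we use that $M_i/M$ is finitely generated. Since $\Delta(g)=1$, we have $(B\cap M)^g=B\cap M$. Also $B^gM=BM$. These equalities force $B^g=B$, so $\langle B,g\rangle$ is virtually polycyclic. This proves the claim.

If $G=D$, we are done. Otherwise $G=D\rtimes\langle t\rangle$ with $t$ compressing $D$. As $G$ is finitely generated, $G=\langle P,t\rangle$ for some finitely generated $P\le D$ with $P^t\le P$. So $G$ is virtually polycyclic or expanding. ∎

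*Proof of Theorem B.* One direction follows from Lemma 2.5. For the other, let $\mathcal X$ be the class of groups in which every finitely generated subgroup with property $(*)$ is virtually polycyclic or expanding. It contains the trivial group and is closed under directed unions. We first show that it is closed under extensions with finite or infinite cyclic quotient.

It suffices to consider a finitely generated group $G$ with property $(*)$ and a normal subgroup $N\in\mathcal X$ such that $G/N$ is finite or infinite cyclic. If $G/N$ is finite, then $N$ is virtually polycyclic or expanding, and Lemma 3.2 applies with $M=L(N)$.

If $G/N\cong\mathbb Z$, Lemma 3.1 gives $G=\langle B,t\rangle$ with $B\le N$ finitely generated and $B^t\le B$. We are done if $B$ is virtually polycyclic, so suppose that $B=\langle P,s\rangle$ is expanding. By (3.1), $L(B)^t\le L(B)$. Put
$$M=\bigcup_{n\ge0}L(B)^{t^{-n}}.$$
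This subgroup is normalised by $t$. It is also normalised by $B$, because $B\le B^{t^{-n}}$ for all $n\ge0$. It is locally virtually polycyclic, and $P$ is a full subgroup of it. In particular $\Delta_M(s)=[P:P^s]>1$.

Write $s^t\in s^dL(B)$. Then $\Delta_M(s)=\Delta_M(s^t)=\Delta_M(s)^d$, so $d=1$. Hence $G/M$ is abelian, and Lemma 3.2 applies.

Finally, consider the class of groups $Q$ such that every extension with kernel in $\mathcal X$ and quotient $Q$ lies in $\mathcal X$. It contains $\mathbb Z$ and all finite groups, and it is closed under extensions and directed unions. So it contains every elementary amenable group, and therefore so does $\mathcal X$. ∎

## 4. An obstruction to coherence

We first isolate the part of an expanding group that prevents it from being virtually polycyclic. Below, a *unit* is an algebraic integer whose inverse is an algebraic integer.

**Lemma 4.1.** *Every expanding group $A$ has a torsion-free nilpotent normal subgroup $K$ of finite rank, with $A/K$ virtually polycyclic, such that the following hold whenever $U\le K$ is normalised by some $t\in A\smallsetminus L(A)$.*

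(a) $\operatorname{Hom}(U,\mathbb Z)=0$.

(b) *If $U$ is abelian and non-trivial, the determinant of $t$ on $U\otimes\mathbb Q$ is not $\pm1$.*

We call such a subgroup a *core* of $A$, and denote a choice of one by $K_A$.

*Proof.* Write $A=\langle P,s\rangle$ and $L=L(A)$. For a group $X$, let $X^m$ be the subgroup generated by $m$th powers. Choose $m\ge1$ such that $P^m$ is torsion-free and polycyclic; it has finite index in $P$. Then $L^m$ is an ascending union of conjugates of $P^m$, and $[L:L^m]\le[P:P^m]$. So $L^m\langle s\rangle$ is a torsion-free soluble subgroup of finite rank and finite index in $A$.

By Mal'cev's theorem, torsion-free soluble groups of finite rank are virtually nilpotent-by-abelian [LR, §5.2]. Hence $A$ has a torsion-free normal subgroup $A_1$ of finite index such that $[A_1,A_1]$ is nilpotent of finite rank. Among the normal subgroups of $A$ that lie in $[A_1,A_1]$ and have virtually polycyclic quotient, choose $K$ of least Hirsch length. Note that $K\le L$.

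For $U\le K$, let $U^\flat$ be the intersection of the kernels of all homomorphisms $U\to\mathbb Z$. Since $\operatorname{Hom}(U,\mathbb Q)$ is finite-dimensional, $U/U^\flat$ is finitely generated free abelian. As $K^\flat$ is characteristic in $K$, minimality gives $K=K^\flat$.

Let $t\in A\smallsetminus L$. After inverting $t$ if necessary, write $t=s^jl$ with $j\ge1$ and $l\in L$. Replacing $P$ by some $P^{s^{-n}}$, we may assume $l\in P$. Then $t^iPt^{-i}=s^{ij}Ps^{-ij}$ for all $i\ge0$. Consequently $P^t\le P$ and $L=\bigcup_{i\ge0}P^{t^{-i}}$.

Let $\tau$ be the automorphism of $V=K^{\mathrm{ab}}\otimes\mathbb Q$ induced by $x\mapsto x^t$. Let $\Omega\subseteq V$ be the image of $K\cap P$. Then $\Omega$ is finitely generated, $\tau\Omega\subseteq\Omega$, and the image of $K$ is $\bigcup_{i\ge0}\tau^{-i}\Omega$. Since $V$ is finite-dimensional, $\Omega$ spans $V$. So the eigenvalues of $\tau$ are algebraic integers.

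Suppose that one of them is a unit, with minimal polynomial $p$. On the non-zero space $V/p(\tau)V$, the map $\tau^{-1}$ is an integer polynomial in $\tau$. The image of $K$ in this space therefore equals that of $\Omega$, which is a non-zero finitely generated free abelian group. This contradicts $K=K^\flat$.

Thus all eigenvalues on $V$ are non-unit algebraic integers. The same holds on each rationalised lower central factor $(\gamma_iK/\gamma_{i+1}K)\otimes\mathbb Q$, since this is an equivariant quotient of $V^{\otimes i}$.

Now let $U\le K$ be normalised by $t$, and let $\bar U$ be a $t$-equivariant abelian quotient of $U$. Filtering $\bar U$ by the images of $U\cap\gamma_iK$ shows that all eigenvalues on $\bar U\otimes\mathbb Q$ are non-unit algebraic integers. If this space is non-zero, the determinant is therefore not $\pm1$. Taking $\bar U=U$ proves (b). Taking $\bar U=U/U^\flat$, on which the determinant must be $\pm1$, proves (a). ∎

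**Corollary 4.2.**

(a) *The centre of an expanding group is finitely generated.*

(b) *Let $A$ and $B$ be expanding subgroups of a group. If $U\le K_A\cap B$ is normalised by an element of $A\smallsetminus L(A)$, then $U\cap K_B$ has finite index in $U$.*

*Proof.* (a) By Lemma 4.1(b), the centre meets a core trivially. So it embeds in a virtually polycyclic group.

(b) The image of $U$ in $B/K_B$ is finitely generated and nilpotent. By Lemma 4.1(a) it does not map onto $\mathbb Z$, so it is finite. ∎

Suppose that $H$ commensurates a torsion-free abelian subgroup $Y$ of finite rank. Conjugation gives a representation
$$\rho\colon H\to\mathrm{GL}(Y\otimes\mathbb Q),\qquad\rho(h)y=hyh^{-1}\quad(y\in Y\cap Y^h).$$
The subgroups $Y^m$, for $m\ge1$, have finite index in $Y$. Every finitely generated subgroup of $\ker\rho$ centralises one of them.

This applies in particular when $Y$ is the centre of a commensurated torsion-free nilpotent subgroup $U$ of finite rank. Indeed, roots in $U$ are unique, so $Z(U_1)=U_1\cap Y$ for every finite-index subgroup $U_1\le U$. Taking $U_1=U\cap U^h$ shows that $Y$ and $Y^h$ are commensurable.

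**Proposition 4.3.** *Let $H$, $Y$ and $\rho$ be as above. Suppose that*

- *$H$ acts irreducibly on a tree;*
- *$\det\rho(H)\not\subseteq\{\pm1\}$;*
- *$Y\le W\le\ker\rho$ for some elementary amenable $W\trianglelefteq H$.*

*Then some three-generator subgroup of $H$ is not almost finitely presented.*

*Proof.* Suppose otherwise. By Lemma 2.3(c), applied to $\log|\det\rho|$, there is a free subgroup $F=\langle f,f'\rangle$ of rank two with $\det\rho(f)\ne\pm1$. As $F\cap W$ is an amenable normal subgroup of $F$, it is trivial.

Fix $x\in Y$ and put $B=\langle x,f,f'\rangle\cap W$. Then $\langle x,f,f'\rangle/B\cong F$, so $B$ is finitely generated by Lemma 2.4. By Theorem B and Corollary 4.2(a), its centre $Z(B)$ is finitely generated. Let $p$ be the characteristic polynomial of $z\mapsto fzf^{-1}$ on $Z(B)$ modulo torsion. It is a monic integer polynomial with constant term $\pm1$.

Since $B\le\ker\rho$ is finitely generated, it centralises some $Y^m$. Choose a positive power $y$ of $x$ such that $f^iyf^{-i}\in Y^m$ for $0\le i\le\deg p$. These elements lie in $B\cap Y^m\le Z(B)$. By the Cayley–Hamilton theorem, $p(\rho(f))y$ is a torsion element of $Y$, and so is trivial. Hence $p(\rho(f))x=0$ in $Y\otimes\mathbb Q$.

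Thus every $x\in Y$ is annihilated by a polynomial in $\rho(f)$ whose roots are units. All eigenvalues of $\rho(f)$ are therefore units. Its determinant is then a rational unit, so it is $\pm1$, a contradiction. ∎

**Corollary 4.4.** *Let $G$ act on a tree with elementary amenable vertex stabilisers, and suppose that its three-generator subgroups are almost finitely presented. Let $A\le G$ be expanding, and let $1\ne U\le K_A$ be normalised by some $t\in A\smallsetminus L(A)$. Then $\operatorname{Comm}_G(U)$ is elementary amenable.*

*Proof.* Put $H=\operatorname{Comm}_G(U)$ and $Y=Z(U)$, and let $\rho$ be as above. By Lemma 4.1(b), $\det\rho(t)\ne\pm1$. By Lemma 2.3(a), every subgroup of $G$ that is not elementary amenable acts irreducibly.

Suppose that $\ker\rho$ is not elementary amenable. It then contains a free subgroup $F$ of rank two, which centralises some $Y^m$. The group $\langle F,t,Y^m\rangle$ acts irreducibly and has $Y^m$ as an abelian normal subgroup. Proposition 4.3, with $Y^m$ in the roles of both $Y$ and $W$, gives a contradiction.

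So $\ker\rho$ is elementary amenable. Proposition 4.3 with $W=\ker\rho$ now shows that $H$ does not act irreducibly. Hence $H$ is elementary amenable. ∎

## 5. Proofs of Theorems A, C and D

**Lemma 5.1.** *Let $C\le A$ be expanding groups and put $U=C\cap K_A$. Then $\operatorname{Comm}_A(U)$ either equals $A$ or contains $C$ with infinite index.*

*Proof.* The commensurator contains $C$, since $U\trianglelefteq C$. If $U$ has finite index in $K_A$, the commensurator is $A$.

Otherwise, let $(Z_i)$ be the upper central series of $K_A$, and take the largest $i$ with $[UZ_i:U]<\infty$. The group $UZ_{i+1}$ normalises $UZ_i$, so it commensurates $U$. Its intersection with $C$ is $U$, which has infinite index in it. ∎

**Proposition 5.2.** *Let $G$ be an amalgam $A*_CB$ or an HNN extension $A*_C$, with all vertex and edge groups expanding. If the three-generator subgroups of $G$ are almost finitely presented, then $G$ is elementary amenable.*

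*Proof.* First let $G=A*_CB$. Put $U_A=C\cap K_A$ and $U_B=C\cap K_B$. Both are normal in $C$. Since $C$ is finitely generated and not virtually polycyclic, both are non-trivial, and $C$ lies in neither $L(A)$ nor $L(B)$. By Corollary 4.2(b), $U_A$ and $U_B$ are commensurable.

Put $A_1=\operatorname{Comm}_A(U_A)$ and $B_1=\operatorname{Comm}_B(U_B)$. Then
$$A_1*_CB_1\cong\langle A_1,B_1\rangle\le\operatorname{Comm}_G(U_A).$$
By Corollary 4.4, this amalgam has no non-abelian free subgroup. So either one of $[A_1:C]$ and $[B_1:C]$ is $1$, or both are $2$. By Lemma 5.1, the same alternative holds for $[A:C]$ and $[B:C]$. Thus $G$ equals $A$ or $B$, or $C$ is normal in $G$ with infinite dihedral quotient. In each case $G$ is elementary amenable.

Now let $G=\langle A,s\mid C^s=C'\rangle$. If $C=A$ or $C'=A$, the extension is ascending and $G$ is elementary amenable. Otherwise put $B=sAs^{-1}$ and $K_B=sK_As^{-1}$. The subgroup $\langle A,B\rangle=A*_CB$ is elementary amenable by the first case, so $[A:C]=[B:C]=2$.

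As before, $C\cap K_A$ and $C\cap K_B$ are commensurable. They now have finite index in $K_A$ and $K_B$ respectively, so $s$ commensurates $K_A$. Hence $G=\operatorname{Comm}_G(K_A)$, which is elementary amenable by Corollary 4.4. ∎

*Proof of Theorem A.* The implications (1)⇒(2)⇒(6) and (5)⇒(3)⇒(4) are immediate. By Lemma 2.5, (7) implies (1) and (5).

Assume (4), and let $H\le G$ be finitely generated, with augmentation ideal $I_H\subseteq kH$. Then $kG\otimes_{kH}I_H$ is a finitely generated left ideal of $kG$, so it is finitely presented. By faithful flatness, $I_H$ is finitely presented. Thus $H$ is of type $\mathrm{FP}_2(k)$, which gives (6).

Finally assume (6). By Fact 2.2, $G$ is the fundamental group of a finite graph of groups whose vertex and edge groups are finitely generated and elementary amenable. Choose such a decomposition with the fewest edges. By Theorem B, each vertex or edge group is virtually polycyclic or expanding.

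If some edge group is expanding, then so are the adjacent vertex groups. By Proposition 5.2, the subgraph formed by this edge and its endpoints has elementary amenable fundamental group, and this group is finitely generated. Collapsing the edge contradicts minimality. So all edge groups are virtually polycyclic, which is (7). ∎

*Proof of Theorem C.* (a) Let $N\trianglelefteq G$ be elementary amenable. Fact 2.2 gives a tree $S$ with finitely generated elementary amenable edge stabilisers. The group $G$ fixes no vertex of $S$ and is not elementary amenable, so it acts irreducibly on $S$. By Lemma 2.3(b), $N$ lies in an edge stabiliser $C$.

Suppose that $N$ is not virtually polycyclic. Then $C$ is expanding by Theorem B, and $U=N\cap K_C$ is a non-trivial normal subgroup of $C$. For each $g\in G$ we have $U\le N\le C^g$. By Corollary 4.2(b), the subgroup
$$U\cap U^g=U\cap(K_C)^g$$
has finite index in $U$. As this holds for all $g$, the group $G$ commensurates $U$.

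Take $Y=Z(U)$, with associated representation $\rho$, and put $W=N\cap\ker\rho$. By Lemma 4.1(b), the hypotheses of Proposition 4.3 hold. This contradicts (6).

(b) Let $N$ be an elementary amenable normal subgroup, $X\subseteq N$ a finite set, and $F$ a free subgroup of rank two. Put $H=\langle X,F\rangle$. Then $H/(H\cap N)\cong F$. Applying (a) to the action of $H$ on the Cayley tree of $F$ shows that $H\cap N$ is virtually polycyclic. This subgroup contains $X$. ∎

*Proof of Theorem D.* Strong coherence passes to directed unions and finite-index overgroups. For groups this is standard. For rings, every finitely generated left ideal over the union is induced from one over a member of the union. For a finite-index subgroup $H\le G$, a map between finitely generated free $RG$-modules is also one between finitely generated free $RH$-modules, so it has finitely generated kernel.

As in the proof of Theorem A, each of (1)–(5) implies that all finitely generated subgroups are almost finitely presented. Let $\mathcal Y$ be the class of groups $Q$ with the following property:

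> If $G$ is finitely generated, all its finitely generated subgroups are almost finitely presented, and there is a homomorphism $\pi\colon G\to Q$ with elementary amenable kernel, then $G$ is strongly coherent.

It suffices to show that $\mathcal H\subseteq\mathcal Y$.

By Theorem A, $\mathcal Y$ contains all groups acting on trees with elementary amenable vertex stabilisers. It is closed under directed unions because $\pi(G)$ is finitely generated. It is closed under finite-index overgroups by the first paragraph. It is closed under extensions with elementary amenable kernel by composing homomorphisms.

Now let $Q$ be the fundamental group of a graph of groups with vertex groups in $\mathcal Y$ and locally virtually polycyclic edge groups. Given $\pi\colon G\to Q$ as above, apply Fact 2.2 to the action of $G$ on the Bass–Serre tree, obtaining a tree $S$. Its vertex stabilisers are finitely generated and map into conjugates of vertex groups of $Q$, so they are strongly coherent. For each edge stabiliser $E$, the image $\pi(E)$ is virtually polycyclic, so $E$ is elementary amenable.

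If $G$ acts reducibly on $S$, then it is a vertex stabiliser or is elementary amenable. In both cases it is strongly coherent. Otherwise $\ker\pi$ is virtually polycyclic by Theorem C(a). Then every edge stabiliser of $S$ is virtually polycyclic, and Lemma 2.5 applies. ∎

## 6. Proof of Theorem E

The following Mayer–Vietoris argument is in the spirit of Brown–Geoghegan [BG].

**Lemma 6.1.** *Let $H$ be an ascending HNN extension of a group $B$ of type $\mathrm{FP}_\infty(\mathbb Q)$ with $\operatorname{cd}_{\mathbb Q}B=n<\infty$. Then $\operatorname{cd}_{\mathbb Q}H>n$.*

*Proof.* Let $t$ be the stable letter, with $B^t\le B$. The trivial $\mathbb QB$-module has a resolution of length $n$ by finitely generated projectives. So $H^n(B;-)$ is right exact and commutes with direct sums, and $E=H^n(B;\mathbb QH)$ is a finitely generated right $\mathbb QH$-module. The exponent sum of $t$ gives a grading $E=\bigoplus_{i\in\mathbb Z}E_i$.

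The Mayer–Vietoris sequence contains
$$E\xrightarrow{\,1-\theta\,}E\longrightarrow H^{n+1}(H;\mathbb QH),$$
where $\theta$ is restriction to $B^t$ followed by the conjugation isomorphism. The map $\theta$ is $\mathbb QH$-linear and homogeneous of degree one.

Suppose that $1-\theta$ is surjective. If $e\in E_i$ and $e=(1-\theta)y$, comparing degrees shows that the component of $y$ in degree $i+j$ is $\theta^je$ for all $j\ge0$. So some power of $\theta$ kills $e$. Since $E$ is finitely generated, $\theta^j=0$ for some $j$.

Put $B_1=B^{t^j}$. We have shown that restriction $H^n(B;M)\to H^n(B_1;M)$ vanishes for $M=\mathbb QH$. It therefore vanishes for $M=\mathbb QB$, then for all free modules, and by right exactness for all $\mathbb QB$-modules $M$.

But $B_1\cong B$, so $H^n(B_1;M_1)\ne0$ for some $\mathbb QB_1$-module $M_1$. For $M=\operatorname{Coind}_{B_1}^BM_1$, the Shapiro isomorphism $H^n(B;M)\to H^n(B_1;M_1)$ factors through restriction. This is a contradiction. Hence $H^{n+1}(H;\mathbb QH)\ne0$. ∎

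*Proof of Theorem E.* One direction is Lemma 2.5. Suppose that $\mathbb ZG$ is coherent. For finitely generated $J\le G$, the module $\mathbb Z[G/J]$ is finitely presented, and hence of type $\mathrm{FP}_\infty$. By faithful flatness, $J$ is of type $\mathrm{FP}_\infty$. An $\mathbf H\mathfrak F$-group of type $\mathrm{FP}_\infty$ acts on a finite-dimensional contractible complex with finite stabilisers [KM]. So $\operatorname{cd}_{\mathbb Q}G<\infty$ under either hypothesis.

We show by induction on $\operatorname{cd}_{\mathbb Q}J$ that every finitely generated $J\le G$ is elementary amenable. This is clear for finite $J$. If $J$ is infinite, some finite-index subgroup $H\le J$ maps onto $\mathbb Z$. By Fact 2.1, $H$ is an ascending HNN extension of a finitely generated subgroup $B$. Lemma 6.1 gives $\operatorname{cd}_{\mathbb Q}B<\operatorname{cd}_{\mathbb Q}J$. Thus $B$ is elementary amenable, and so are $H$ and $J$. Theorem B now applies to $G$.

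For the last assertion, amenable left-orderable groups are locally indicable by Morris [Mo]. So the first part applies to finitely generated amenable virtually left-orderable groups satisfying either finiteness hypothesis. If $\mathbb ZG$ is Noetherian, then $G$ is amenable [KL] and all its subgroups are finitely generated. An expanding group $A$ has the infinitely generated subgroup $L(A)$, so $\mathbb ZA$ is not Noetherian. Both conjectures follow in the stated cases. ∎

## 7. Sharpness of condition (6)

**Three generators cannot be replaced by two.** The group $BS(1,2)\times F_2$ is finitely presented and acts on a tree with soluble stabilisers. It is incoherent by Theorem C. A two-generator subgroup either projects onto a rank-two subgroup of $F_2$, and is then free, or embeds in the expanding group $BS(1,2)\times\mathbb Z$. So all its two-generator subgroups are finitely presented.

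**The hypothesis on $G$ itself cannot be dropped.** By Golod [Go], there is an infinite four-generator group $\Gamma$ whose three-generator subgroups are finite. Let $G=(\mathbb Z/2)[\Gamma]\rtimes F_4$, where $F_4$ acts through an epimorphism onto $\Gamma$. This group is finitely generated and acts on a tree with abelian stabilisers. It embeds in $(\mathbb Z/2\wr\Gamma)\times F_4$, and all three-generator subgroups of the first factor are finite. So the three-generator subgroups of $G$ are virtually free. By Lemma 2.4, however, $G$ is not almost finitely presented.
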